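\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[A self-similar set of zero packing measure]{An Elementary Example of a Self-Similar Set of Zero Packing Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\calP}{\mathcal{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{abstract} We give a short, elementary proof of T. Orponen's theorem that a self-similar set $K \subset \R$ can satisfy $\Hd K = s \in (0,1)$ and $\calP^{s}(K) = 0$. The example is explicit, and the proof does not use Hochman's theorem.
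\end{abstract}

\maketitle

\section{Introduction}

Self-similar sets of dimension $s \in (0,1)$ with vanishing $s$-dimensional Hausdorff measure were found by B. Solomyak \cite{So} in 1998. Two years later, Y. Peres, K. Simon and Solomyak \cite{PSS} described families in which such sets are abundant, while the packing measure $\calP^{s}$ is almost always positive. Peres and Solomyak \cite[Question 2.3]{PS} asked if the packing measure of a self-similar set in its dimension must always be positive.

In 2012, T. Orponen \cite{Or} showed that it need not be. His counterexample is one of the sets $K_{u}$, $0 < u < 1$, generated by
\begin{displaymath} \psi_{a}(x) := \frac{x + a}{4}, \qquad a \in \{0,1,u\}, \end{displaymath}
and its dimension is
\begin{displaymath} s := \log 3/\log 4. \end{displaymath}
His proof has two parts. The equation $\calP^{s}(K_{u}) = 0$ comes from an almost sure density estimate, combined with a result of \cite{PSS} which identifies packing measure with the natural measure. The equation $\Hd K_{u} = s$ comes from M. Hochman's deep work \cite{Ho} on the entropy of convolutions. It is now also a case of the exact overlaps conjecture, recently proved in \cite{KK,OAI}, again by entropy methods.

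The purpose of this note is to prove Orponen's theorem, in the same family and with the same dimension, without any of these tools. We replace the first part by a count of words. For a suitable parameter, the second part reduces to the fact that an even number is not odd.

\begin{thm}\label{main} Let $K := K_{u}$, where
\begin{equation}\label{U} u := \sum_{k = 1}^{\infty} \Big( y_{k} - \sum_{j = 2}^{k} y_{k}^{j} \Big), \qquad y_{k} := 4^{-m_{k}}, \quad m_{k} := 4^{k^{2}}. \end{equation}
Then the system $\{\psi_{0},\psi_{1},\psi_{u}\}$ has no exact overlaps, $\Hd K = s$, and $\calP^{s}(K) = 0$.
\end{thm}

In fact, even the packing pre-measure of $K$ vanishes. The only outside result needed for Theorem \ref{main} is the classical formula for the dimension of a self-similar set with disjoint pieces.

The number \eqref{U} differs from the parameters in \cite{Or}. Our count covers those parameters too, and reproves Orponen's packing measure and density statements for them. The elementary computation of the dimension uses the particular form of \eqref{U}.

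\section{Acknowledgements}

The family $K_{u}$, and the idea of trading a letter $u$ for its sparse base-$4$ expansion, are from \cite{Or}. There, a single trade produces a neighbour of a typical point; here, trades are repeated until none is available, and the remaining words are counted. Section \ref{dimension} adapts two ideas from R. Kenyon's work \cite{Ke} on projections of the one-dimensional Sierpi\'nski gasket: a congruence excludes overlaps at certain rational parameters (see also J. Lagarias and Y. Wang \cite{LW}), and very good approximation by such rationals forces full dimension. The role of \eqref{U} is to make Orponen's and Kenyon's ideas apply to the same number.

\section{Preliminaries on self-similar sets and packing measures}

For a word $\omega \in \{0,1,u\}^{n}$, write $x_{\omega} := \sum_{i = 1}^{n} \omega_{i}4^{-i}$, so that
\begin{displaymath} \psi_{\omega}(x) := \psi_{\omega_{1}} \circ \ldots \circ \psi_{\omega_{n}}(x) = x_{\omega} + 4^{-n}x. \end{displaymath}
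An \emph{exact overlap} is a pair of distinct words with $\psi_{\omega} = \psi_{\omega'}$. The set $K_{u}$ consists of the sums $\sum_{i \geq 1} \omega_{i}4^{-i}$ with $\omega_{i} \in \{0,1,u\}$. Hence it is covered by the $3^{n}$ intervals
\begin{equation}\label{cover} [x_{\omega}, x_{\omega} + 4^{-n}/3], \qquad \omega \in \{0,1,u\}^{n}. \end{equation}
Since $4^{s} = 3$, this gives $\Hd K_{u} \leq s$. For the lower bound, we use the following case of the Moran--Hutchinson formula \cite{Hu}: \emph{if $L$ similitudes of ratio $\rho \in (0,1)$ map a compact interval onto pairwise disjoint subintervals of itself, then the self-similar set they generate has Hausdorff dimension $\log L/\log(1/\rho)$.}

All balls are closed. The \emph{packing pre-measure} $P^{s}(E)$ is the limit, as $\delta \to 0$, of the supremum of $\sum_{i} d(B_{i})^{s}$ over countable families of disjoint balls $B_{i}$ with centres in $E$ and diameters $d(B_{i}) \leq \delta$. The \emph{packing measure} $\calP^{s}(E)$ is the infimum of $\sum_{j} P^{s}(E_{j})$ over countable covers $\{E_{j}\}$ of $E$. In particular, $\calP^{s}(E) \leq P^{s}(E)$.

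\section{The parameter $u$, and a reduction to counting}

Call a number $u \in (0,1)$ \emph{sparse}, if it can be written as $u = \sum_{l \geq 1} \epsilon_{l}4^{-l}$, where $\epsilon_{l} \in \{-1,0,1\}$ and
\begin{displaymath} \sharp\{l \leq n : \epsilon_{l} \neq 0\} \leq \log_{4} n, \qquad n \geq 1. \end{displaymath}
The number \eqref{U} is sparse. Indeed, its $k$th summand is positive, and places digits $\pm 1$ at the positions $m_{k},2m_{k},\ldots,km_{k}$, all smaller than $m_{k + 1}$. If $m_{k} \leq n < m_{k + 1}$, the first $n$ positions therefore contain at most $1 + \ldots + k \leq k^{2} \leq \log_{4} n$ non-zero digits, and if $n < m_{1}$, they contain none. The parameters in \cite{Or} are also sparse: they have the form $\sum_{j} 4^{-\lambda_{j}}$ with $\lambda_{j}$ increasing and $\lambda_{j} \geq 3^{3^{j}} \geq 4^{j}$.

Let $N_{n}$ be the least number of intervals of length $4^{-n}$ needed to cover $K_{u}$. In the next section, we prove the following estimate.

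\begin{thm}\label{count} If $u$ is sparse, then
\begin{equation}\label{sum} \sum_{n = 1}^{\infty} 3^{-n}N_{n} < \infty. \end{equation}
\end{thm}

This is all we need to know about packing measure:

\begin{lemma}\label{reduction} If \eqref{sum} holds, then $\calP^{s}(K_{u}) = P^{s}(K_{u}) = 0$.
\end{lemma}

\begin{proof} Consider disjoint balls $B_{i}$ with centres in $K_{u}$ and $d(B_{i}) \leq 4^{-n_{0}}$. Those with $4^{-n - 1} < d(B_{i}) \leq 4^{-n}$ have their centres more than $4^{-n - 1}$ apart, so there are at most $4N_{n}$ of them. Thus $\sum_{i} d(B_{i})^{s} \leq 4\sum_{n \geq n_{0}} 3^{-n}N_{n}$, which tends to zero as $n_{0} \to \infty$.
\end{proof}

Although we do not need it, \eqref{sum} also yields the density theorem of \cite{Or}, and for every Borel probability measure $\mu$ on $K_{u}$. Given $M \in \N$, the set of $x \in K_{u}$ with $\mu(B(x,4^{-n})) \leq M3^{-n}$ has measure at most $M3^{-n}N_{n}$, because every interval of length $4^{-n}$ meeting it has measure at most $M3^{-n}$. By the Borel--Cantelli lemma, $3^{n}\mu(B(x,4^{-n})) \to \infty$ for $\mu$ almost every $x$. Equivalently, $\mu(B(x,r))/(2r)^{s} \to \infty$ as $r \to 0$.

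\section{Proof of $\calP^{s}(K) = 0$}

By Lemma \ref{reduction}, it suffices to establish Theorem \ref{count}.

\begin{proof}[Proof of Theorem \ref{count}] Fix $n \geq 1$. A word $\omega \in \{0,1,u\}^{n}$ is \emph{reducible at $i \in \{1,\ldots,n\}$}, if $\omega_{i} = u$ and, for all $1 \leq l \leq n - i$,
\begin{displaymath} \omega_{i + l} = 0 \text{ when } \epsilon_{l} = 1, \qquad \omega_{i + l} = 1 \text{ when } \epsilon_{l} = -1. \end{displaymath}
In this case, replace $\omega_{i}$ by $0$, and add $\epsilon_{l}$ to $\omega_{i + l}$ for $1 \leq l \leq n - i$. The result is a word $\omega' \in \{0,1,u\}^{n}$ with one letter $u$ fewer, and
\begin{displaymath} |x_{\omega} - x_{\omega'}| = 4^{-i}\Big| \sum_{l > n - i} \epsilon_{l}4^{-l} \Big| \leq 4^{-n}/3. \end{displaymath}
After at most $n$ such steps, we reach an \emph{irreducible} word, that is, one which is not reducible at any $i$. Recalling \eqref{cover}, every point of $K_{u}$ lies within $(n + 1)4^{-n}/3$ of $x_{\omega}$ for some irreducible $\omega$. So, if $R_{n}$ is the number of irreducible words, then $N_{n} \leq (n + 1)R_{n}$.

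To bound $R_{n}$, let $S := \{0\} \cup \{l \leq n : \epsilon_{l} \neq 0\}$ and $w := \sharp S \leq 1 + \log_{4} n$. Being reducible at $i$ means having prescribed letters at the positions in
\begin{displaymath} S_{i} := (i + S) \cap \{1,\ldots,n\}, \end{displaymath}
of which there are at most $w$. The set $S_{i}$ can meet $S_{j}$ only if $j - i \in S - S$, so for at most $w^{2}$ values of $j$, including $j = i$. Choosing greedily, we find at least $n/w^{2}$ pairwise disjoint sets among $S_{1},\ldots,S_{n}$. On each of them, an irreducible word must avoid the prescribed pattern, whence $R_{n} \leq 3^{n}(1 - 3^{-w})^{n/w^{2}}$. Since $3^{w} \leq 3n^{s}$, we obtain
\begin{displaymath} 3^{-n}N_{n} \leq (n + 1)\exp\left( -\frac{n^{1 - s}}{3(1 + \log_{4} n)^{2}} \right). \end{displaymath}
The right hand side is summable, because $s < 1$.
\end{proof}

\section{Proof of $\Hd K = s$}\label{dimension}

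From now on, $u$ is the number \eqref{U}. Fix $k \geq 3$, and write
\begin{displaymath} m := m_{k}, \qquad Y := 4^{m} = 1/y_{k}, \qquad n := (k - 2)m. \end{displaymath}

\begin{lemma}\label{separation} If $\omega,\omega' \in \{0,1,u\}^{n}$ are distinct, then $|x_{\omega} - x_{\omega'}| \geq \tfrac{2}{3}Y^{-k}$.
\end{lemma}

\begin{proof} We first approximate $u$ by a rational number. Since $(k - 1)m_{k - 1} < m$, the first $k - 1$ summands in \eqref{U} add up to $4c/Y$ for some $c \in \Z$. Continuing the $k$th summand to an infinite geometric series, we get
\begin{displaymath} \frac{4c}{Y} + \frac{1}{Y} - \sum_{j = 2}^{\infty} \frac{1}{Y^{j}} = \frac{p}{q}, \qquad p := 4c(Y - 1) + Y - 2, \quad q := Y(Y - 1). \end{displaymath}
The expansions of $u$ and $p/q$ have digits in $\{-1,0,1\}$, and they agree in the first $km$ positions. Hence
\begin{displaymath} |u - p/q| \leq 2\sum_{l > km} 4^{-l} \leq Y^{-k}. \end{displaymath}
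Let $v(z)$ be the exponent of $2$ in a non-zero integer $z$. Then $v(p) = 1$ is odd, and $v(q) = 2m$ is even.

Next, collect the contributions of the letters $1$ and $u$ separately, to write
\begin{displaymath} x_{\omega} - x_{\omega'} = 4^{-n}(a + ub). \end{displaymath}
Both $a$ and $b$ are sums of distinct terms from $\{1,4,\ldots,4^{n - 1}\}$, taken with signs, and at least one of the two sums is non-empty. A non-empty sum of this kind is an odd multiple of its smallest power of $4$, so it is non-zero, and $v$ takes an even value on it. Consequently $v(qa)$ is even if $a \neq 0$, while $v(pb)$ is odd if $b \neq 0$. It follows that the integer $qa + pb$ is not zero. Using $q \leq Y^{2}$, $4^{n} = Y^{k - 2}$ and $|b| \leq 4^{n}/3$, we conclude that
\begin{displaymath} |x_{\omega} - x_{\omega'}| \geq \frac{|qa + pb|}{4^{n}q} - \frac{|b|}{4^{n}}\left|u - \frac{p}{q}\right| \geq Y^{-k} - \tfrac{1}{3}Y^{-k}. \qedhere \end{displaymath}
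\end{proof}

Now append $2m$ zeroes to each word $\omega \in \{0,1,u\}^{n}$. The corresponding $3^{n}$ similitudes $x \mapsto x_{\omega} + Y^{-k}x$ generate a subset of $K$. They map $[0,1/3]$ onto subintervals of length $Y^{-k}/3$, which are pairwise disjoint by Lemma \ref{separation}. Therefore
\begin{displaymath} \Hd K \geq \frac{\log 3^{(k - 2)m}}{\log 4^{km}} = \left(1 - \frac{2}{k}\right)s. \end{displaymath}
Letting $k \to \infty$ gives $\Hd K = s$. Finally, the two words in an exact overlap would have equal length, and appending zeroes to both would contradict Lemma \ref{separation} for large $k$. The proof of Theorem \ref{main} is complete.

\begin{thebibliography}{OAI}

\bibitem[Ho]{Ho} \textsc{M. Hochman}: \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem[Hu]{Hu} \textsc{J. E. Hutchinson}: \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

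\bibitem[Ke]{Ke} \textsc{R. Kenyon}: \emph{Projecting the one-dimensional Sierpinski gasket}, Israel J. Math. \textbf{97} (1997), 221--238.

\bibitem[KK]{KK} \textsc{S. Kittle and C. Kogler}: \emph{The exact overlaps conjecture for self-similar measures on the real line}, preprint (2026), arXiv:2610.10511.

\bibitem[LW]{LW} \textsc{J. C. Lagarias and Y. Wang}: \emph{Tiling the line with translates of one tile}, Invent. Math. \textbf{124} (1996), 341--365.

\bibitem[OAI]{OAI} \textsc{OpenAI}: \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Or]{Or} \textsc{T. Orponen}: \emph{On the packing measure of self-similar sets}, arXiv:1212.4813 (2012).

\bibitem[PSS]{PSS} \textsc{Y. Peres, K. Simon and B. Solomyak}: \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. \textbf{117} (2000), 353--379.

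\bibitem[PS]{PS} \textsc{Y. Peres and B. Solomyak}: \emph{Problems on self-similar sets and self-affine sets: an update}, in Fractal Geometry and Stochastics II, Progr. Probab. \textbf{46}, Birkh\"auser (2000), 95--106.

\bibitem[So]{So} \textsc{B. Solomyak}: \emph{Measure and dimension for some fractal families}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 531--546.

\end{thebibliography}

\end{document}
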